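\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\asum}{\sideset{}{^*}\sum}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Real quadratic homology spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1999, Lawrence and Zagier showed that the Witten--Reshetikhin--Turaev invariants of the Poincar\'e sphere come from a holomorphic modular form. We prove that the invariants of the splice of any two torus knots come from a Maass waveform. The Fourier coefficients of this waveform are weighted counts of ideals in a real quadratic field, and every real quadratic field occurs. We also show that no other way of gluing two torus knot exteriors into a homology sphere gives a Maass waveform.
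\end{abstract}

\maketitle

\section{Introduction}

In 1988, Cohen \cite{Co} found an automorphic form behind the two $q$-series
\begin{equation*}
\sigma(q) := \sum_{n \geq 0} \frac{q^{\binom{n+1}{2}}}{(1+q)\cdots(1+q^n)}, \qquad
\sigma^*(q) := 2\sum_{n \geq 1} \frac{(-1)^nq^{n^2}}{(1-q)(1-q^3)\cdots(1-q^{2n-1})},
\end{equation*}
which Andrews, Dyson and Hickerson \cite{ADH} had related to the field $\Q(\sqrt{6})$. Let $e(z) := e^{2\pi i z}$, $z = x+iy$ with $y>0$, and $q^{\nu} := e(\nu z)$. If
\begin{equation*}
q^{1/24}\sigma(q) = \sum_{\nu>0} a(\nu)q^{\nu} \qquad\text{and}\qquad q^{-1/24}\sigma^*(q) = \sum_{\nu<0} a(\nu)q^{-\nu},
\end{equation*}
then
\begin{equation} \label{maass}
\sqrt{y}\, \sum_{\nu \neq 0} a(\nu) K_0(2\pi |\nu| y)\, e(\nu x)
\end{equation}
is a Maass waveform of weight $0$ and Laplace eigenvalue $1/4$. All Maass forms in this paper have this weight and eigenvalue.

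Dyson \cite{Dy} expected $\sigma$ and $\sigma^*$ to belong to a larger structure, and their values at roots of unity became one of Zagier's first examples of a quantum modular form \cite{Za}. Lovejoy and Osburn \cite{LO} found twelve double sums which count ideals in $\Q(\sqrt{2})$, $\Q(\sqrt{3})$ and $\Q(\sqrt{6})$, and asked if these are also related to quantum modular forms. Bringmann and Nazaroglu \cite{BN} showed that they are. Bringmann, Lovejoy and Rolen \cite{BLR} constructed infinite families like $\sigma$ out of polynomials related to the colored Jones polynomial.

The other main source of quantum modular forms is topology. An integral homology $3$-sphere $Y$ has an $SU(2)$ Witten--Reshetikhin--Turaev (WRT) invariant $\tau_Y(\zeta)$ at each root of unity $\zeta$, normalized by $\tau_{S^3}=1$, and an Ohtsuki series $\widehat{\tau}_Y(q) \in \Z[[q-1]]$. Lawrence and Zagier \cite{LaZ} for the Poincar\'e sphere, and Hikami \cite{Hi} for Brieskorn spheres, expressed $\tau_Y$ through Eichler integrals of holomorphic modular forms. For negative definite plumbings along an H-shaped graph one meets quantum modular forms of depth two instead \cite{BMM, MM}. The work closest to ours is due to Murakami \cite{Mu}, who wrote the WRT invariants of indefinite H-graphs as radial limits of Hecke-type double sums resembling the one for $\sigma$. In general, sums of this kind lead only to Zwegers' mock Maass theta functions \cite{Zw}, which need not be modular.

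In this paper we show that true Maass waveforms occur as quantum invariants of closed $3$-manifolds. To our knowledge these are the first examples. For $j=1,2$ let $p_j, s_j \geq 2$ be coprime, and let $T_j$ be the positive $(p_j,s_j)$ torus knot or its mirror image. Put $P_j := p_js_j$ in the first case and $P_j := -p_js_j$ in the second. The \emph{splice} $Y$ of $T_1$ and $T_2$ is the homology sphere obtained by gluing their exteriors so that the meridian of each is the longitude of the other. Reversing the orientation gives the splice $-Y$ of the mirror images. Define
\begin{equation*}
\chi_j(k) :=
\begin{cases}
1, &\text{if $k \equiv P_j \pm (p_j+s_j) \pmod{2P_j}$},\\
-1, &\text{if $k \equiv P_j \pm (p_j-s_j) \pmod{2P_j}$},\\
0, &\text{otherwise},
\end{cases}
\end{equation*}
\begin{equation*}
N := P_1P_2, \qquad \Delta_j := \frac{P_j^2-p_j^2-s_j^2}{4P_j}, \qquad \Delta := \Delta_1+\Delta_2,
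\end{equation*}
\begin{equation*}
Q(k,l) := \frac{k^2}{4P_1} + \frac{kl}{2} + \frac{l^2}{4P_2},
\end{equation*}
and let $\mathcal{C} \subset \R^2$ be the open cone on which $k$, $l$, $\partial Q/\partial k$ and $\partial Q/\partial l$ are all positive. We attach to $Y$ the Hecke-type double sum
\begin{equation*}
f_Y(z) := \sum_{(k,l) \in \mathcal{C} \cap \Z^2} \chi_1(k)\chi_2(l)\, q^{Q(k,l)}
\end{equation*}
and the normalized WRT invariant
\begin{equation*}
W_Y(x) := 4i \sin(\pi x)\, e(-\Delta x)\, \tau_Y(e(x)), \qquad x \in \Q.
\end{equation*}
We prove three theorems.

\begin{theorem} \label{thm1}
Let $Y$ be the splice of two torus knots and write
\begin{equation*}
f_Y(z) = \sum_{\nu>0} a(\nu)q^{\nu}, \qquad f_{-Y}(z) = \sum_{\nu<0} a(\nu)q^{-\nu}.
\end{equation*}
Then \eqref{maass} is a nonzero Maass cusp form $\Phi_Y$ on a congruence subgroup $\Gamma$ of $SL_2(\Z)$. For every $x \in \Q$ we have
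\begin{equation} \label{limits}
W_Y(x) = \lim_{y \to 0^+} f_Y(x+iy) = -\lim_{y \to 0^+} f_{-Y}(-x+iy)
\end{equation}
and
\begin{equation} \label{period}
W_Y(x) = \frac{1}{\pi i} \int_0^{\infty} \frac{\partial \Phi_Y}{\partial x}(x+iy)\, \frac{dy}{\sqrt{y}}.
\end{equation}
\end{theorem}

\begin{theorem} \label{thm2}
Let $Y$ be as above and $K = \Q\big(\sqrt{N(N-1)}\big)$. Then $f_Y$ is a finite rational linear combination of series
\begin{equation} \label{ideals}
\sum_{\mathfrak{a} \in \mathcal{A}} q^{\lambda \Nm(\mathfrak{a})},
\end{equation}
where $\lambda \in \Q_{>0}$ and $\mathcal{A}$ is the set of integral ideals in a narrow ray class of $K$. The series $f_Y$ is lacunary, and every positive integer occurs infinitely often as a coefficient. Every real quadratic field arises as $K$ for infinitely many pairs of torus knots.
\end{theorem}

\begin{theorem} \label{thm3}
Let $Y$ be any homology sphere obtained by gluing the exteriors of two torus knots. The following are equivalent.
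\begin{enumerate}
\item[(i)] The gluing is the splice.
\item[(ii)] There are $\kappa \in \R$ and a Maass cusp form \eqref{maass} on a subgroup of finite index in $SL_2(\Z)$ such that, with $q = e^{-t}$,
\begin{equation*}
\sum_{\nu>0} a(\nu)q^{\nu} \sim q^{\kappa}(q-1)\widehat{\tau}_Y(q) \qquad \text{to all orders as $t \to 0^+$}.
\end{equation*}
\end{enumerate}
\end{theorem}

Thus passing from $\sigma$ to $\sigma^*$ corresponds to reversing the orientation of a manifold. For example, the splice of two positive trefoils belongs to $\Q(\sqrt{35})$, and
\begin{align*}
f_Y(z) &= \sum_{k,l>0} \Big(\frac{12}{kl}\Big) q^{(k^2+12kl+l^2)/24} = q^{7/12}\big(1-2q^3-2q^5+2q^{10}+2q^{13}+\cdots\big), \\
f_{-Y}(z) &= \sum_{l/6<k<6l} \Big(\frac{12}{kl}\Big) q^{(12kl-k^2-l^2)/24} = q^{5/12}\big(1-2q+q^{10}+2q^{14}+\cdots\big).
\end{align*}
The three fields in \cite{LO} are obtained by splicing the $(9,11)$, $(2,13)$ and $(5,97)$ torus knots with themselves.

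The following corollary records what the Maass waveform says about the quantum invariants.

\begin{corollary} \label{cor}
Let $Y$ be the splice of two torus knots.
\begin{enumerate}
\item[(i)] For $\gamma = \left(\begin{smallmatrix} * & * \\ c & d \end{smallmatrix}\right) \in \Gamma$ with $c \neq 0$, the function
\begin{equation*}
W_Y(x) - |cx+d|^{-1}W_Y(\gamma x)
\end{equation*}
extends to a $C^{\infty}$ function on $\R$ which is real-analytic away from $-d/c$. So $W_Y$ is a quantum modular form of weight one.
\item[(ii)] We have $(1-\zeta)\tau_Y(\zeta) = O(r)$, uniformly over all roots of unity $\zeta$ of order $r$.
\item[(iii)] For a set of primes $\ell$ of positive density and all $x \in \Q$,
\begin{equation*}
W_Y(\ell x) + \frac{1}{\ell} \sum_{m=0}^{\ell-1} W_Y\Big(\frac{x+4Nm}{\ell}\Big) = 2W_Y(x).
\end{equation*}
\item[(iv)] Let $L(s) := \sum_{\nu>0} a(\nu)\nu^{-s}$, a combination of partial zeta functions of $K$. With $q=e^{-t}$,
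\begin{equation*}
2q^{-\Delta-1/2}(q-1)\widehat{\tau}_Y(q) = \sum_{n \geq 0} L(-n)\frac{(-t)^n}{n!}.
\end{equation*}
\end{enumerate}
\end{corollary}

Section 2 collects what we need about periodic functions, sums over cones and WRT invariants. Section 3 contains the proofs, and Section 4 lists some open problems.

\section{Preliminaries}

If $g: \Z \to \C$ is periodic with mean zero, then $\sum_{k>0} g(k)e^{-ku}$ is a rational function of $e^{-u}$ which is regular at $u=0$. We denote its value there by $\sum^*_{k>0} g(k)$. One may split off finitely many terms of such a sum and shift the index, and
\begin{equation} \label{abel}
\asum_{k>0} g(k) + g(0) + \asum_{k>0} g(-k) = 0.
\end{equation}

When only one torus knot $T$ is involved we drop the index $j$. The function $\chi$ is even, and
\begin{equation*}
A(u) := \sum_{k>0} \chi(k)e^{-ku} = \frac{2\sinh(pu)\sinh(su)}{\sinh(psu)}.
\end{equation*}
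So $A$ is odd and has period $2\pi i$. Its poles are simple and lie at $\pi i m/P$ with $p \nmid m$ and $s \nmid m$, and
\begin{equation} \label{res}
\Res(A, \pm \pi i/P) = \frac{2\theta}{|P|}, \qquad \text{where } \theta := \sin\frac{\pi}{p}\sin\frac{\pi}{s} > 0.
\end{equation}
The least positive integer in the support of $\chi$ is $ps-p-s$, and there $\chi=1$. The second part of the next lemma is a vanishing of Gauss sums of the kind used in \cite{MM, Mu}.

\begin{lemma} \label{gauss}
If $\chi(k) \neq 0$, then $\gcd(k,2P)=1$ and $\frac{k^2+P^2-p^2-s^2}{4P} \in \Z$. For $x \in \Q$ and $n \in \Z$, the function
\begin{equation*}
g_n(k) := \chi(k)\, e\Big(x\Big(\frac{k^2}{4P}+\frac{kn}{2}\Big)\Big)
\end{equation*}
is periodic with mean zero.
\end{lemma}

\begin{proof}
Write $k = psm \pm p \pm s$ with $m$ odd. Then $k$ is prime to $p$ and $s$, and it is odd because $(p+1)(s+1)$ is even. Expanding $k^2$ shows that the fraction is congruent to $(p+1)(s+1)/2$ modulo $1$.

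Let $x$ have denominator $r$. Factor $M = 4|P|r$ as $M_1M_2$ with $M_1, M_2$ coprime, $p \mid M_1$ and $s \mid M_2$. Choose $u \equiv 1 \pmod{M_1}$ with $u \equiv -1 \pmod{M_2}$. Then $u \equiv 1 \pmod{2p}$ and $u \equiv -1 \pmod{2s}$, so modulo $2P$ we have $uP \equiv P$, $us \equiv s$ and $up \equiv -p$. Hence $\chi(uk) = -\chi(k)$. In terms of $m = k+Pn$, the function $g_n$ is a constant times $\chi(m-Pn)e(xm^2/4P)$. This has period $M$, and it changes sign under $m \mapsto um$ since $u^2 \equiv 1 \pmod M$.
\end{proof}

Next let $\psi: \Z^2 \to \C$ be periodic and let $\mathcal{D}$ be the open cone spanned by two independent primitive vectors $w,w' \in \Z^2$. If $M$ is a period of $\psi$ and $\Pi$ is the set of lattice points $\alpha Mw+\beta Mw'$ with $0<\alpha,\beta \leq 1$, then
\begin{equation} \label{conegf}
Z_{\mathcal{D}}(u) := \sum_{v \in \mathcal{D} \cap \Z^2} \psi(v)e^{-u \cdot v} = \frac{\sum_{v \in \Pi} \psi(v)e^{-u \cdot v}}{(1-e^{-Mu \cdot w})(1-e^{-Mu \cdot w'})}
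\end{equation}
continues to a meromorphic function of $u \in \C^2$. The following lemma is standard.

\begin{lemma} \label{EM}
Suppose that $\psi$ has mean zero on each line $v+\Z w$ and $v+\Z w'$. Then $Z_{\mathcal{D}}$ is holomorphic at $0$. For a quadratic form $Q$, put
\begin{equation*}
\langle \mathcal{D} \rangle_n := \big(Q(\partial)^nZ_{\mathcal{D}}\big)(0).
\end{equation*}
If $Q>0$ on $\overline{\mathcal{D}} \setminus \{0\}$, then
\begin{equation*}
\sum_{v \in \mathcal{D} \cap \Z^2} \psi(v)e^{-tQ(v)} \sim \sum_{n \geq 0} \langle \mathcal{D} \rangle_n \frac{(-t)^n}{n!} \qquad \text{as $t \to 0^+$}.
\end{equation*}
\end{lemma}

\begin{proof}
The numerator in \eqref{conegf} vanishes when $u \cdot w=0$ and when $u \cdot w'=0$, which gives the first claim. Let $F = e^{-Q}$ and $t = \epsilon^2$. For $v = \alpha Mw+\beta Mw' \in \Pi$, apply the Euler--Maclaurin formula in both variables to
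\begin{equation*}
\sum_{m,m' \geq 0} F\big(\epsilon(v+mMw+m'Mw')\big).
\end{equation*}
Each term of the expansion depends on $v$ only through a product $B_n(\alpha)B_{n'}(\beta)$ of Bernoulli polynomials. The terms containing an integral of $F$ are those with $n=0$ or $n'=0$. By hypothesis they cancel when summed against $\psi(v)$. The other terms have the same Bernoulli coefficients as the Taylor series of \eqref{conegf}, and they add up to $(Z_{\mathcal{D}}(-\epsilon\partial)F)(0)$. This is the stated series.
\end{proof}

We now recall the facts we use from quantum topology. Let $\zeta$ be a root of unity of order $r \geq 2$, and write $\zeta = e(x)$ with $x=h/r$ and $h$ odd. In formulas for $\tau_Y(\zeta)$ we set
\begin{equation*}
q^{\nu} = e(\nu x), \qquad \{n\} := q^{n/2}-q^{-n/2}, \qquad [n] := \{n\}/\{1\}.
\end{equation*}
Note that $q^{1/2}$ has order $2r$. Colored Jones polynomials are normalized so that the unknot gives $[n]$, the Hopf link gives $[mn]$, and a unit change of framing contributes $q^{(n^2-1)/4}$. If $Y$ is surgery on a framed link $\mathcal{L}$ with four components whose linking matrix is unimodular of signature $0$, then (see \cite{KM, Ha})
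\begin{equation} \label{surgery}
\tau_Y(\zeta) = \frac{\{1\}^4}{4r^2} \sum_{n_1,\dots,n_4=1}^{r-1} [n_1][n_2][n_3][n_4]\, J_{\mathcal{L}}(n_1,n_2,n_3,n_4).
\end{equation}
Also $\tau_Y(1)=1$ and $\tau_{-Y}(\zeta) = \tau_Y(\zeta^{-1})$. Habiro \cite{Ha} proved that a single element of $\varprojlim \Z[q]/((1-q)\cdots(1-q^n))$ has the values $\tau_Y(\zeta)$ and the Taylor series $\widehat{\tau}_Y$. In particular, if the order of $\zeta$ is a power of a prime $\ell$, then $\widehat{\tau}_Y(\zeta)$ converges $\ell$-adically to $\tau_Y(\zeta)$.

Gluing the exteriors of $T_1$ and $T_2$ gives a homology sphere exactly when the two longitudes meet once. The longitude of the other knot then has slope $-1/b_j$ on $T_j$ for some $b_j \in \Z$. The pair $b=(b_1,b_2)$ determines the gluing map up to sign, and the sign is irrelevant because torus knots are invertible. We call the resulting manifold $Y_b$. The splice is $Y_{(0,0)}$. By the slam-dunk move, $Y_b$ is surgery on a chain of four circles with framings $0,b_1,b_2,0$, with $T_1$ tied into the first circle and $T_2$ into the last (compare \cite{MaMo}). The linking matrix has determinant $1$ and an isotropic plane, so its signature is $0$.

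Finally, we rewrite Morton's formula \cite{Mo} for the colored Jones polynomial $J_n(T)$ of a $0$-framed torus knot. The partial theta series which results is familiar from \cite{HK, GM}.

\begin{proposition} \label{morton}
For $n \geq 1$ we have $\{1\}J_n(T_j) = G_j(n)$, where
\begin{equation*}
G_j(n) := -q^{\Delta_j} \asum_{k>0} \chi_j(k)\, q^{k^2/4P_j+kn/2}.
\end{equation*}
As a function on $\Z$, $G_j$ is odd and has period $2r$.
\end{proposition}

\begin{proof}
The period is clear, and oddness follows from \eqref{abel} because $g_{-n}(k) = g_n(-k)$. For $P>0$, Morton's formula reads
\begin{equation*}
\{1\}J_n(T) = q^{-P(n^2-1)/4} \sum_{m=-(n-1)/2}^{(n-1)/2} \Big( q^{Pm^2+(p+s)m+1/2} - q^{Pm^2+(p-s)m-1/2} \Big).
\end{equation*}
Put $k = 2Pm-Pn+p \pm s$ and use the symmetry $g_n(k) = g_n(-2Pn-k)$. The right-hand side becomes
\begin{equation*}
\frac12\, q^{(P^2-p^2-s^2)/4P} \sum_{-2Pn<k<0} g_n(k).
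\end{equation*}
By \eqref{abel} and the same symmetry, the finite sum equals $-2\sum^*_{k>0} g_n(k)$. For the mirror image, replace $q$ by $q^{-1}$ and use oddness.
\end{proof}

\section{Proofs of Theorems \ref{thm1}--\ref{thm3} and Corollary \ref{cor}}

The plan is as follows. We first express the invariants of every $Y_b$ as a regularized sum of $\varphi(k,l) := \chi_1(k)\chi_2(l)$ against the quadratic form
\begin{equation*}
Q_b(k,l) := \frac{d_1k^2}{4P_1} + \frac{kl}{2} + \frac{d_2l^2}{4P_2}, \qquad d_j := 1+b_jP_j.
\end{equation*}
For the splice, two integral reflections preserve both $Q$ and $\varphi$. Their product is a unit of $K$, and so the sum runs over a fundamental domain, as in Maass' construction \cite{Ma}. For the other gluings we find a square root branch point in the Borel transform of the Ohtsuki series, which a Maass form cannot produce.

Put
\begin{equation*}
E(k,l) := Q_b(k,l)+\Delta+\frac12-\frac{b_1+b_2}{4}.
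\end{equation*}
By Lemma \ref{gauss}, $E$ is an integer on the support of $\varphi$. Let $Z_n$ be the value of $Q_b(\partial)^n\big(A_1(u_1)A_2(u_2)\big)$ at $u_1=u_2=0$.

\begin{proposition} \label{wrt}
For every root of unity $\zeta$,
\begin{equation} \label{wrtsum}
2(\zeta-1)\tau_{Y_b}(\zeta) = \asum_{k>0} \asum_{l>0} \varphi(k,l)\, \zeta^{E(k,l)}.
\end{equation}
Moreover, as formal power series in $t$,
\begin{equation} \label{ohtsuki}
2(e^{-t}-1)\widehat{\tau}_{Y_b}(e^{-t}) = e^{-E(0,0)t} \sum_{n \geq 0} Z_n \frac{(-t)^n}{n!}.
\end{equation}
\end{proposition}

\begin{proof}
For $\zeta=1$ both sides of \eqref{wrtsum} vanish, since $A_j(0)=0$. Otherwise, \eqref{surgery} applied to the chain gives
\begin{equation*}
\{1\}\tau_{Y_b}(\zeta) = \sum_{m,n=1}^{r-1} H_1(m)\{mn\}H_2(n),
\end{equation*}
where
\begin{equation*}
H_j(m) := \frac{q^{b_j(m^2-1)/4}}{2r} \sum_{n=1}^{r-1} G_j(n)\{mn\}.
\end{equation*}
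Since $G_j$ is odd with period $2r$, the last sum equals $-\sum_{n \bmod 2r} G_j(n)q^{-mn/2}$. Proposition \ref{morton} and orthogonality now give
\begin{equation*}
H_j(m) = q^{\Delta_j} \asum_{\substack{k>0 \\ k \equiv m \ (\mathrm{mod}\ 2r)}} \chi_j(k)\, q^{k^2/4P_j+b_j(k^2-1)/4}.
\end{equation*}
The functions $H_j$ are also odd with period $2r$, and so
\begin{equation*}
2\{1\}\tau_{Y_b}(\zeta) = \sum_{m,n \bmod 2r} H_1(m)\, q^{mn/2} H_2(n).
\end{equation*}
Multiplying by $q^{1/2}$ gives \eqref{wrtsum}.

For \eqref{ohtsuki}, fix a prime $\ell \nmid 2N$. The rational function $\sum_{k>0} \chi_j(k)X^k$ has the denominator $(1-X^{2|P_j|})/(1-X)$, which is a unit of $\Z_{\ell}[[X-1]]$. It therefore equals $\int X^k\, d\mu_j(k)$ for a $\Z_{\ell}$-valued measure $\mu_j$ on $\Z_{\ell}$. Taking $X$ to be a root of unity of $\ell$-power order shows that $\int g\, d\mu_j = \sum^*_{k>0} \chi_j(k)g(k)$ for locally constant $g$ with algebraic values. Taking $X = e^{-u}$ shows that $\int k^n\, d\mu_j = (-1)^nA_j^{(n)}(0)$. The coefficients of $E$ lie in $\Z_{\ell}$, so
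\begin{equation*}
\iint q^{E(k,l)}\, d\mu_1(k)\, d\mu_2(l) \in \Z_{\ell}[[q-1]].
\end{equation*}
By \eqref{wrtsum} and Habiro's theorem, this series agrees with $2(q-1)\widehat{\tau}_{Y_b}(q)$ at all roots of unity of $\ell$-power order. The two series are then equal by the Weierstrass preparation theorem. Now put $q = e^{-t}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Completing the square gives
\begin{equation} \label{square}
Q(k,l) = \frac{(k+P_1l)^2}{4P_1} + \frac{(1-N)l^2}{4P_2}.
\end{equation}
Since $N(N-1)$ is positive and not a square, $Q$ is indefinite and has no nontrivial rational zero. The reflections
\begin{equation*}
R_1(k,l) := (-k-2P_1l,\, l), \qquad R_2(k,l) := (k,\, -l-2P_2k)
\end{equation*}
preserve $Q$. They also preserve $\varphi$, because $\chi_j$ is even with period $2P_j$. The map $R_j$ negates $v_j$ and fixes $w_j$, where
\begin{equation*}
v_1 := (1,0), \quad v_2 := (0,1), \quad w_1 := (-P_1,1), \quad w_2 := (1,-P_2).
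\end{equation*}
By Lemma \ref{gauss}, $\varphi$ vanishes on all multiples of these four vectors.

The $j$th edge of $\mathcal{C}$ is spanned by $v_j$ if $P_j>0$ and by $w_j$ if $P_j<0$. Euler's identity gives $Q>0$ on $\mathcal{C}$, and hence on the edges, which are rational. The reflection $\rho_j := -\sgn(P_j)R_j$ fixes the $j$th edge. So $\rho_1$ and $\rho_2$ act on one branch of the hyperbola $Q=1$ as the reflections in the two ends of the arc cut out by $\mathcal{C}$. Let $\mathcal{G} := \langle -1,R_1,R_2 \rangle$. It follows that each $v$ with $Q(v)>0$ and $\varphi(v) \neq 0$ is moved into $\mathcal{C}$ by exactly one element of $\mathcal{G}$. The element $\rho := \rho_1\rho_2$ generates an infinite cyclic subgroup of index $4$ in $\mathcal{G}$. Thus for $\nu>0$,
\begin{equation} \label{orbits}
a(\nu) = \frac14 \sum_{\substack{v \in \langle \rho \rangle \backslash \Z^2 \\ Q(v) = \nu}} \varphi(v).
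\end{equation}
The map $(k,l) \mapsto (k,-l)$ preserves $\varphi$ and carries the quadratic form and the reflections of $-Y$ to $-Q$ and the $R_j$. Hence \eqref{orbits} holds for $\nu<0$ as well.

We now follow Maass \cite{Ma}. Write $Q=\alpha\beta$ with real linear forms, ordered so that $\rho$ multiplies $\alpha$ by some $\varepsilon>1$ and $\beta$ by $\varepsilon^{-1}$. Siegel's theta function \cite{Si}
\begin{equation*}
\Theta(z,t) := \sqrt{y} \sum_{v \in \Z^2} \varphi(v)\, e(xQ(v)) \exp\big(-\pi y(e^{2t}\alpha(v)^2+e^{-2t}\beta(v)^2)\big)
\end{equation*}
has moderate growth and is invariant in $z$ under a congruence subgroup $\Gamma$ independent of $t \in \R$. The integral of the exponential factor over $t \in \R$ is $K_0(2\pi|Q(v)|y)$. So unfolding and \eqref{orbits} give
\begin{equation*}
\int_0^{\log \varepsilon} \Theta(z,t)\, dt = 4\Phi_Y(z),
\end{equation*}
and $\Phi_Y$ is a Maass form on $\Gamma$.

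Fix $x \in \Q$ and let $\psi(v) := \varphi(v)e(xQ(v))$. By Lemma \ref{gauss}, $\psi$ has mean zero on lines parallel to $v_1$ or $v_2$. On a line parallel to $w_1$ the number $k+P_1l$ is constant, and so is $\chi_1(k)$ when $l$ is odd. By \eqref{square}, $\psi$ is there a multiple of $\chi_2(l)e(x(1-N)l^2/4P_2)$, which again has mean zero by Lemma \ref{gauss}. The same holds for $w_2$. In particular $\psi$ has mean zero on $\Z^2$, so Poisson summation shows that $\Phi_Y(x+iy)$ decays exponentially in $1/y$. As $x$ is arbitrary and \eqref{maass} has no constant term, $\Phi_Y$ is a cusp form.

Let $v_0 := (p_1s_1-p_1-s_1,\, p_2s_2-p_2-s_2)$. This point lies in $\mathcal{C}$, and $\varphi(v_0)=1$. Any other point of $\mathcal{C}$ in the support of $\varphi$ has both coordinates at least as large. Since $\mathcal{C}$ is convex and both partial derivatives of $Q$ are positive there, such a point has a larger value of $Q$. Therefore
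\begin{equation} \label{leading}
a(\nu_0) = 1, \qquad \text{where } \nu_0 := Q(v_0),
\end{equation}
and $\Phi_Y \neq 0$.

To prove \eqref{limits}, we claim that in the notation of Lemma \ref{EM},
\begin{equation} \label{quadrant}
\langle \mathcal{C} \rangle_n = \langle \R_{>0}^2 \rangle_n \qquad (n \geq 0).
\end{equation}
Apart from rays on which $\psi=0$, the quadrant is the disjoint union of $\mathcal{C}$ and the cones $\mathcal{C}_j$ spanned by $v_j$ and $w_j$, for those $j$ with $P_j<0$. The cone $R_j\mathcal{C}_j$ is spanned by $-v_j$ and $w_j$. Up to points where $\psi=0$, its set $\Pi$ in \eqref{conegf} is that of $\mathcal{C}_j$ translated by $-Mv_j$. Hence $Z_{R_j\mathcal{C}_j} = -Z_{\mathcal{C}_j}$. But $R_j$ preserves $\psi$ and $Q$, so $\langle R_j\mathcal{C}_j \rangle_n = \langle \mathcal{C}_j \rangle_n$. Thus $\langle \mathcal{C}_j \rangle_n=0$, which proves \eqref{quadrant}. Lemma \ref{EM} and \eqref{wrtsum} now give
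\begin{equation*}
\lim_{y \to 0^+} f_Y(x+iy) = \asum_{k>0} \asum_{l>0} \psi(k,l) = 2e\big(-(\Delta+\tfrac12)x\big)(e(x)-1)\tau_Y(e(x)),
\end{equation*}
which is $W_Y(x)$. The second equality in \eqref{limits} follows from $W_{-Y}(-x) = -W_Y(x)$.

For \eqref{period}, let $L^{\pm}(s) := \sum_{\pm\nu>0} a(\nu)e(\nu x)|\nu|^{-s}$. By Lemma \ref{EM} and the Mellin transform these functions are entire, and $L^{\pm}(0) = \pm W_Y(x)$ by \eqref{limits}. For large $\operatorname{Re} s$, termwise integration gives
\begin{equation*}
\int_0^{\infty} \frac{\partial \Phi_Y}{\partial x}(x+iy)\, y^{s-1/2}\, dy = \frac{i}{2}\pi^{-s}\Gamma\Big(\frac{s+1}{2}\Big)^2 \big(L^+(s)-L^-(s)\big).
\end{equation*}
The left-hand side is entire because $\Phi_Y$ is a cusp form. Setting $s=0$ gives \eqref{period}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\omega := P_1+\sqrt{N(N-1)}/P_2$ and identify $(k,l)$ with $k+l\omega$, so that $\Z^2$ becomes a lattice $\Lambda \subset K$. By \eqref{square} we have $4P_1Q = \Nm$, and $\rho$ is multiplication by a totally positive unit. Choose a nonzero fractional ideal $\mathfrak{m} \subset 2N\Lambda$. Then $\varphi$ is a finite integer combination of indicator functions of cosets $\beta_0+\mathfrak{m}$. For such a coset put $\mathfrak{d} := \beta_0\mathcal{O}_K+\mathfrak{m}$ and $\mathfrak{f} := \mathfrak{m}\mathfrak{d}^{-1}$, and let $U$ be the group of totally positive units congruent to $1$ modulo $\mathfrak{f}$. The map $\beta \mapsto \beta\mathfrak{d}^{-1}$ is a bijection from the $U$-orbits of elements of the coset with prescribed signs to the integral ideals in one narrow ray class modulo $\mathfrak{f}$. Each $U$ is commensurable with $\langle \rho \rangle$, so \eqref{orbits} expresses $f_Y$ as a rational combination of series \eqref{ideals}.

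The form $4NQ = P_2k^2+2Nkl+P_1l^2$ has discriminant $4N(N-1)$. Let $\ell \nmid 2N(N-1)$ be a prime. If $\ell$ is inert in $K$, then $\ell \mid 4NQ(v)$ forces $v \in \ell\Lambda$. So the integers $4N\nu$ with $a(\nu) \neq 0$ have upper density at most $\prod(1-\ell^{-1}+\ell^{-2})$, the product being over these inert primes. The product is $0$, and $f_Y$ is lacunary. The same remark and \eqref{leading} give $a(\ell^{2m}\nu_0) = 1$ whenever $\ell^m \equiv 1 \pmod{2N}$.

Next choose a positive integer $M$ with $M\mathcal{O}_K\Lambda \subset 2N\Lambda$. Suppose that $\ell = \varpi\varpi'$, where $\varpi \equiv 1 \pmod{M\mathcal{O}_K}$ is totally positive and $\varpi'$ is its conjugate. These primes have positive density by class field theory. Multiplication by $\varpi$ or $\varpi'$ maps $\Lambda$ into itself and preserves $\varphi$. The solutions of $\ell \mid 4NQ(v)$ form two sublattices of index $\ell$ which meet in $\ell\Lambda$. These must be $\varpi\Lambda$ and $\varpi'\Lambda$, which are distinct because $\varpi/\varpi'$ is not a unit. By \eqref{orbits},
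\begin{equation} \label{hecke}
a(\ell\nu)+a(\nu/\ell) = 2a(\nu) \qquad \text{for } 0 \neq \nu \in \tfrac{1}{4N}\Z.
\end{equation}
Hence $a(\ell^m\nu_0) = m+1$ for all such $\ell$ not dividing $4N\nu_0$. Together with the previous paragraph, this shows that each positive integer occurs infinitely often.

Finally, let $D>1$ be squarefree. The equation $p^2-Dy^2=1$ has infinitely many solutions with $p>1$ and $3 \nmid p$, since the square of any solution has first coordinate $2p^2-1$. Put $s := 4p^2-3$. Then $\gcd(p,s)=1$ and
\begin{equation*}
(ps)^2-1 = (p^2-1)(4p^2-1)^2 = Dy^2(4p^2-1)^2.
\end{equation*}
The splice of the $(p,s)$ torus knot with itself has $N=(ps)^2$, and so $K = \Q(\sqrt{D})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
For the splice, Lemma \ref{EM}, \eqref{quadrant} with $x=0$, and \eqref{ohtsuki} give
\begin{equation} \label{atone}
f_Y(it/2\pi) \sim \sum_{n \geq 0} Z_n\frac{(-t)^n}{n!} = 2q^{-\Delta-1/2}(q-1)\widehat{\tau}_Y(q).
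\end{equation}
So (ii) holds with the Maass form $\Phi_Y/2$.

Now suppose that (ii) holds for $Y_b$ with $b \neq (0,0)$. As $|P_j| \geq 6$, at least one of $|d_1|, |d_2|$ exceeds $1$. We compute
\begin{equation*}
\mathcal{B}(\xi) := \sum_{n \geq 0} Z_n\frac{\xi^n}{n!^2}
\end{equation*}
in two ways.

First, let $\Psi$ be the Maass form in (ii) and let $L(s) = \sum_{\nu>0} a(\nu)\nu^{-s}$. Let $\tilde{a}(\nu) = O(|\nu|^{1/2})$ be the coefficients of $\Psi(-1/z)$, and put $\tilde{L}^{\pm}(s) := \sum_{\pm\nu>0} \tilde{a}(\nu)|\nu|^{-s}$. The Mellin transforms of $\Psi$ and $\partial\Psi/\partial x$ along the imaginary axis give the usual functional equation
\begin{equation*}
L(s) = 2(2\pi)^{2s-2}\Gamma(1-s)^2\big(\tilde{L}^-(1-s)-\cos(\pi s)\tilde{L}^+(1-s)\big).
\end{equation*}
Therefore $L(-n) = 2\, n!^2\sum_{\nu} \tilde{a}(\nu)(-4\pi^2\nu)^{-n-1}$ for $n \geq 1$, and
\begin{equation*}
\mathcal{B}_{\Psi}(\xi) := \sum_{n \geq 0} L(-n)\frac{\xi^n}{n!^2}
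\end{equation*}
is meromorphic on $\C$ with simple poles. The left-hand side of (ii) has the expansion $\sum L(-n)(-t)^n/n!$. By \eqref{ohtsuki}, the series $\sum Z_n(-t)^n/n!$ is $2e^{-\kappa' t}$ times this expansion, for some $\kappa' \in \R$. In other words,
\begin{equation} \label{convolution}
\mathcal{B}(\xi) = 2\mathcal{B}_{\Psi}(\xi) + 2\int_0^{\xi} F(\xi-\xi')\mathcal{B}_{\Psi}(\xi')\, d\xi', \qquad F(\xi) := \sum_{m \geq 1} \frac{\kappa'^m\xi^{m-1}}{m!\,(m-1)!}.
\end{equation}
This has two consequences.
\begin{enumerate}
\item[(a)] Analytic continuation around a loop adds an entire function to $\mathcal{B}$.
\item[(b)] If $\mathcal{B}$ has finite radius of convergence $R$, then $Z_n/n!^2 = O(R^{-n})$.
\end{enumerate}
The first is the residue theorem. For the second, the transformation \eqref{convolution} and its inverse, which has the same form, preserve every coefficient bound $O(R^{-n})$. So $\mathcal{B}_{\Psi}$ also has radius $R$, and it satisfies the bound because its poles are simple.

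Second, we use the definition of $Z_n$. Suppose that $Q_b$ is degenerate, that is, $d_1d_2=N$. Since $d_j$ is prime to $P_j$, we have $(d_1,d_2) = \pm(P_2,P_1)$ and $Q_b = \pm\frac{N}{4}(k/P_1 \pm l/P_2)^2$. Thus $Z_n$ is $(\pm N/4)^n(2n)!$ times the coefficient of $u^{2n}$ in $A_1(u/P_1)A_2(\pm u/P_2)$. The poles of this even function nearest to $0$ are double poles at $\pm\pi i$. Hence $|Z_n|/n!^2 \asymp \sqrt{n}\,R^{-n}$ for some $R>0$, which contradicts (b).

So $Q_b$ is nondegenerate. Write $Q_b = (\alpha_1k+\alpha_2l)(\beta_1k+\beta_2l)$ over $\C$, so that
\begin{equation*}
\alpha_j\beta_j = \frac{d_j}{4P_j} \neq 0, \qquad \alpha_1\beta_2+\alpha_2\beta_1 = \frac12, \qquad \delta := 2(\alpha_2\beta_1-\alpha_1\beta_2) \neq 0.
\end{equation*}
Taylor's formula shows that for a small circle around $0$ and small $\xi$,
\begin{equation} \label{contour}
\mathcal{B}(\xi) = \frac{1}{2\pi i} \oint A_1\Big(\alpha_1w+\frac{\beta_1\xi}{w}\Big) A_2\Big(\alpha_2w+\frac{\beta_2\xi}{w}\Big) \frac{dw}{w}.
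\end{equation}
A pole $u = \pi im/P_j$ of $A_j$ produces one pole of the integrand outside the circle, namely
\begin{equation*}
w = \frac{u(1+\eta)}{2\alpha_j}, \qquad \text{where } \eta := \sqrt{1-\xi/\xi_{j,m}} \quad\text{and}\quad \xi_{j,m} := -\frac{\pi^2m^2}{d_jP_j}.
\end{equation*}
Since $\delta \neq 0$, poles coming from $A_1$ and $A_2$ are distinct for generic $\xi$. With $j' := 3-j$, the residue of the integrand is
\begin{equation} \label{term}
\frac{\Res(A_j,u)}{u\eta}\, A_{j'}\Big(\frac{\pi im(1 \pm \delta\eta)}{d_j}\Big),
\end{equation}
with the upper sign for $j=1$ and the lower sign for $j=2$. It is the same for $m$ and $-m$.

Fix a disc in the $\xi$-plane centered at $0$. There are arbitrarily large circles in the $w$-plane which meet no pole for any $\xi$ in this disc: it suffices that $|\alpha_jw|$ stay a fixed distance from $\frac{\pi}{|P_j|}\Z$ for $j=1,2$. Move the contour in \eqref{contour} to such a circle. We find that $\mathcal{B}$ is a function holomorphic on the disc minus finitely many terms \eqref{term}, each meromorphic in its own $\eta$. So any loop traversed twice leaves $\mathcal{B}$ unchanged. By (a), $\mathcal{B}$ is single-valued. Consequently, for each $\xi_*$, the sum of the terms \eqref{term} with $\xi_{j,m} = \xi_*$ is an even function of $\eta$.

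If $|d_j|=1$, then \eqref{term} is itself even in $\eta$, because $A_{j'}$ is odd with period $2\pi i$. Among the numbers $d_jP_j$ with $|d_j|>1$, let $D$ be one of largest absolute value. Let $\mathcal{J}$ be the set of $j$ with $|d_j|>1$ and $d_jP_j = D$, and take $\xi_* = -\pi^2/D$. The only terms at $\xi_*$ which can fail to be even have $j \in \mathcal{J}$ and $m = \pm1$. Put $v := \pi i\delta\eta$ and extend $\chi_{j'}$ by zero to $\R$. For $\operatorname{Re} v>0$ we have
\begin{equation*}
A_{j'}\Big(\frac{\pi i+v}{d_j}\Big) + A_{j'}\Big(\frac{\pi i-v}{d_j}\Big) = -2i\sgn(d_j) \sum_{\lambda>0} \chi_{j'}(|d_j|\lambda)\sin(\pi\lambda)e^{-\lambda v}.
\end{equation*}
By \eqref{res}, $\Res(A_j,u)/u = 2\sgn(P_j)\theta_j/\pi i$ for $m=1$. The sign of $d_jP_j$ is the same for all $j \in \mathcal{J}$. So the odd parts cancel only if
\begin{equation*}
h(\lambda) := \sum_{j \in \mathcal{J}} \theta_j\, \chi_{j'}(|d_j|\lambda)
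\end{equation*}
vanishes for every positive $\lambda \notin \Z$.

The number $\lambda_1 := 2|P_{j'}/d_j| = 2|N/D|$ does not depend on $j \in \mathcal{J}$, and it is a period of $h$. Let $\lambda_0>0$ be the first point at which some summand of $h$, say the $j$th, is nonzero. The first nonzero value of each $\chi$ is $1$, so $h(\lambda_0)>0$. Hence both $\lambda_0$ and $\lambda_0+\lambda_1$ are integers. Then $d_j$ divides $2P_{j'}$ and also divides $|d_j|\lambda_0$, which is in the support of $\chi_{j'}$. As $|d_j|>1$, this contradicts Lemma \ref{gauss}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For (i) we use the argument of Lewis and Zagier \cite{LeZ, Za}. For $\xi \in \R$, the function $S_{\xi}(z) := \sqrt{y}/|z-\xi|$ has Laplace eigenvalue $1/4$. So the form
\begin{equation*}
\Omega_{\xi} := S_{\xi}\,{*d\Phi_Y} - \Phi_Y\,{*dS_{\xi}}
\end{equation*}
is closed, where $*dF = F_x\,dy-F_y\,dx$. For $\xi \in \Q$, equation \eqref{period} says that $\pi iW_Y(\xi) = \int_{\xi}^{i\infty} \Omega_{\xi}$. Since $S_{\gamma\xi}(\gamma z) = |c\xi+d|S_{\xi}(z)$, we obtain
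\begin{equation*}
W_Y(\xi) - |c\xi+d|^{-1}W_Y(\gamma\xi) = \frac{1}{\pi i} \int_{-d/c}^{i\infty} \Omega_{\xi}.
\end{equation*}
The cusp form $\Phi_Y$ and its gradient decay exponentially at both ends of the vertical path. Hence the integral is $C^{\infty}$ in $\xi \in \R$ and real-analytic for $\xi \neq -d/c$.

For (ii), if $x$ has denominator $r$, then $x+iy$ is $SL_2(\Z)$-equivalent to a point of height $1/(r^2y)$. So $y|\nabla\Phi_Y(x+iy)| \ll \exp(-\epsilon/(r^2y))$ for some $\epsilon>0$, uniformly in $x$ and $y$. Inserting this into \eqref{period} gives $W_Y(x) = O(r)$.

By \eqref{hecke}, the relation in (iii) holds with $f_Y$ in place of $W_Y$ and $z$ in place of $x$. Letting $y \to 0$ and applying \eqref{limits} gives (iii). Finally, (iv) follows from \eqref{atone} by the Mellin transform.
\end{proof}

\section{Questions for further study}

We have worked with Hecke-type sums throughout. Can Bailey pairs turn $f_Y$ into a $q$-hypergeometric double sum like those in \cite{LO}? Theorem \ref{thm2} produces every real quadratic field, but we have not determined which Hecke characters occur. In particular, we do not know whether $\sigma(q)$ or the twelve series of \cite{LO} arise from manifolds with nontrivial homology. Theorem \ref{thm3} treats only unions of two torus knot exteriors. Are the splices the only irreducible homology spheres which satisfy condition (ii)?

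\end{document}
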